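\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\rk}{\mathrm{Rk}}
\newcommand{\X}{{\sf X}}
\newcommand{\SL}{\mathrm{SL}_2}

\begin{document}

\title{Closed surfaces and finiteness of trace rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Chesebro describes the closed surfaces and boundary slopes detected by a component of a character variety in terms of module structures on its trace rings over $\C$, $\Q$, and $\Z$. We give one short proof of the cases $\C$ and $\Q$. The case $\Z$ is false as stated, and we give an explicit counterexample. Our argument also proves a corrected theorem over $\Z$, which agrees with the original for small manifolds.
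\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a knot manifold, that is, a compact, connected, orientable, irreducible 3-manifold bounded by an incompressible torus. Put $\Gamma=\pi_1N$ and fix an irreducible component $\X$ of the $\SL\C$-character variety $\X(N)$. As in \cite{C}, we take $\dim\X\geq1$; see \cite[Proposition 2.4]{CCGLS}. Each $\gamma\in\Gamma$ has a trace function $I_\gamma(\chi)=\chi(\gamma)$, and so does each slope on $\partial N$. By an ideal point of $\X$ we mean an ideal point of an irreducible curve in $\X$. Our starting point is the following theorem; see \cite{CS} and \cite[Chapter 1]{CGLS}.

\begin{thm}[Culler--Shalen]\label{thm:CS}
Each ideal point $\hat x$ of $\X$ gives rise to a non-empty essential surface in $N$.
\begin{enumerate}
\item The surface can be taken closed exactly when all peripheral trace functions are finite at $\hat x$.
\item In the remaining case, $I_\alpha$ is finite at $\hat x$ for exactly one slope $\alpha$, and this is the boundary slope of the surface.
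\end{enumerate}
\end{thm}

We say that $\X$ \emph{detects a closed essential surface} if case (1) occurs at some ideal point. It \emph{detects the slope} $\alpha$ if a surface arising from one of its ideal points has boundary slope $\alpha$.

For $R\in\{\C,\Q,\Z\}$, let $T_R(\X)$ be the $R$-subalgebra of $\C[\X]$ generated by the trace functions. Given a slope $\alpha$, let $\rk^R_\X(\alpha)$ be the least number of generators of $T_R(\X)$ as an $R[I_\alpha]$-module, or $\infty$ if this module is not finitely generated. The main theorem of \cite{C} (Theorem 1.2 there, Theorem 2 in the arXiv version) asserts the following for all three rings. We prove it for two of them.

\begin{thm}[Chesebro]\label{thm:main}
Let $R=\C$ or $R=\Q$.
\begin{enumerate}
\item $\X$ detects a closed essential surface if and only if $\rk^R_\X(\alpha)=\infty$ for all slopes $\alpha$.
\item If $\X$ detects no closed essential surface, then the slopes with $\rk^R_\X(\alpha)=\infty$ are exactly those detected by $\X$.
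\end{enumerate}
\end{thm}

The third case cannot be proved, because it is false.

\begin{thm}\label{thm:example}
There are a knot manifold $N$ and a component $\X$ of $\X(N)$ such that $\rk^\C_\X$ is finite at some slope, while $\rk^\Z_\X$ is infinite at every slope. This component detects no closed essential surface.
\end{thm}

Over $\Z$, a second source of closed surfaces must be counted. Write $\Qb$ for the algebraic numbers and $\Zb$ for the algebraic integers. A character is \emph{algebraic non-integral}, or ANI, if all of its values lie in $\Qb$ but not all lie in $\Zb$. Following \cite{SZ,C}, we say that $\X$ \emph{ANI-detects a closed essential surface} if it contains an ANI character whose peripheral values all lie in $\Zb$. The name is justified by Theorem \ref{thm:ANI} below. This is the only correction needed.

\begin{thm}\label{thm:Z}
The rank function over $\Z$ satisfies the following.
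\begin{enumerate}
\item $\X$ detects or ANI-detects a closed essential surface if and only if $\rk^\Z_\X(\alpha)=\infty$ for all slopes $\alpha$.
\item If $\X$ does neither, then the slopes with $\rk^\Z_\X(\alpha)=\infty$ are exactly those detected by $\X$.
\end{enumerate}
\end{thm}

In \cite{C} the rings are treated one after another. The case $\C$ uses valuation rings and the restriction of characters to $\partial N$. The case $\Q$ then uses the action of $\mathrm{Aut}(\C)$ on a union of components, together with Weil's theorem on fields of definition. Katerba \cite{K} and Casella, Katerba, and Tillmann \cite{CKT} give another passage from $\C$ to $\Q$, by letting field automorphisms act on coordinates in a free basis. Both papers take the case $\C$ from \cite{C}, and both quote the case $\Z$ in its original form.

We keep Chesebro's idea that finite generation should correspond to $I_\alpha$ having a pole at every ideal point. The rest is replaced by one criterion, Proposition \ref{prop:finite}, which holds over any subring of $\C$. Its ingredients are classical: symmetric functions on the fibres of a branched cover, and averaging over roots of unity. Theorem \ref{thm:main} follows in a few lines, with no valuation rings, field automorphisms, auxiliary components, or free bases.

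Sections \ref{sec:geometry} and \ref{sec:main} contain the whole proof of Theorem \ref{thm:main}. Theorem \ref{thm:Z} is proved in Sections \ref{sec:val} and \ref{sec:Z}. Section \ref{sec:example} gives the counterexample and locates the error in the original argument.

\section{Algebraic geometry}\label{sec:geometry}

In this section $\X$ is any irreducible complex affine variety of positive dimension. If $C\subseteq\X$ is an irreducible curve with smooth projective model $\widetilde C$, its \emph{ideal points} are the points of $\widetilde C$ at which some element of $\C[\X]$ has a pole. There is at least one, and the other points of $\widetilde C$ map onto $C$.

\begin{dfn}
A function $f\in\C[\X]$ is \emph{proper} if it has a pole at every ideal point of every irreducible curve in $\X$.
\end{dfn}

\begin{lemma}\label{lem:P}
Let $f\in\C[\X]$ be proper. Then $f$ has finite fibres, and for each $g\in\C[\X]$ there is a polynomial
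\[ P_g(t,y)\ =\ y^d+c_1(t)y^{d-1}+\dots+c_d(t)\ \in\ \C[t,y] \]
such that, for every $z\in\C$, the roots of $P_g(z,y)$ are exactly the values of $g$ on $f^{-1}(z)$. In particular, $P_g(f,g)=0$.
\end{lemma}

\begin{proof}
No fibre contains a curve, since $f$ would be finite at the ideal points of that curve. So the fibres are finite, $\X$ is a curve, and $f$ defines a branched cover $\widetilde\X\to\mathbb P^1$, say of degree $d$. For $z\in\C$, list the points over $z$ with multiplicity as $x_1,\dots,x_d$. None of them is ideal, so we may put
\[ P_g(z,y)\ =\ \prod_{i=1}^d\bigl(y-g(x_i)\bigr). \]
The elementary symmetric functions of a meromorphic function along the fibres of a branched cover are meromorphic on the base \cite[\S8]{F}. Thus the coefficients are rational functions of $z$. They are finite on $\C$, so they are polynomials.
\end{proof}

For a subring $R\subseteq\C$, let $\Rb$ be the ring of complex numbers that are integral over $R$. We use the basic properties of integral dependence in \cite[5.1--5.4]{AM}. In particular, a finitely generated algebra is a finitely generated module exactly when it is integral.

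\begin{prop}\label{prop:finite}
Let $A$ be a finitely generated $R$-subalgebra of $\C[\X]$ which spans $\C[\X]$ over $\C$, and let $f\in A$. The following are equivalent.
\begin{enumerate}
\item $A$ is a finitely generated $R[f]$-module.
\item $f$ is proper, and $g(x)\in\Rb$ for all $g\in A$ and all $x\in\X$ with $f(x)\in\Rb$.
\end{enumerate}
When these hold, $P_g\in\Rb[t,y]$ for every $g\in A$.
\end{prop}

\begin{proof}
Assume (1). Each $g\in A$ satisfies a monic equation over $R[f]$. Evaluating it shows that $g(x)\in\Rb$ whenever $f(x)\in\Rb$. If $f$ were finite at an ideal point, the same equations would make all of $A$, and hence all of $\C[\X]$, finite there. So $f$ is proper.

Assume (2). Take $g\in A$, and let $c(t)=\sum a_jt^j$ be one of the coefficients $c_i(t)$ of $P_g$. If $\zeta$ is a root of unity, then the roots of $P_g(\zeta,y)$ lie in $\Rb$, so $c(\zeta)\in\Rb$. For every $n>\deg c$ we therefore have
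\[ n\,a_j\ =\ \sum_{\zeta^n=1}\zeta^{-j}c(\zeta)\ \in\ \Rb. \]
Subtracting this for two consecutive values of $n$ gives $a_j\in\Rb$. Hence $P_g\in\Rb[t,y]$. So $g$ is integral over $\Rb[f]$, which is integral over $R[f]$, and (1) follows.
\end{proof}

\section{Character varieties and detected surfaces}\label{sec:main}

We return to a component $\X$ of $\X(N)$. Besides Theorem \ref{thm:CS}, we need two standard facts.

First, finitely many trace functions generate the ring of all trace functions over $\Z$, and in these coordinates $\X(N)$ is an affine algebraic set defined over $\Q$ \cite{CS,GM}. So its component $\X$ is defined over $\Qb$, and Proposition \ref{prop:finite} applies to $A=T_R(\X)$ and $f=I_\alpha$.

Second, $N$ has only finitely many boundary slopes, by a theorem of Hatcher \cite{H}. In particular, some slope is not detected by $\X$.

\begin{lemma}\label{lem:proper}
$I_\alpha$ is proper if and only if $\X$ detects neither a closed essential surface nor the slope $\alpha$. In that case, every $\chi\in\X$ with $\chi(\alpha)\in\Qb$ takes all of its values in $\Qb$.
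\end{lemma}

\begin{proof}
The first sentence restates Theorem \ref{thm:CS}. For the second, the fibre of $I_\alpha$ through $\chi$ is finite and is cut out by equations over $\Qb$. Its points therefore have algebraic coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $I_\alpha$ is proper. The condition on values in Proposition \ref{prop:finite}(2) is then trivial for $R=\C$, and holds for $R=\Q$ by Lemma \ref{lem:proper}. So for both rings, $\rk^R_\X(\alpha)$ is finite if and only if $I_\alpha$ is proper, that is, if and only if $\X$ detects neither a closed essential surface nor $\alpha$. This proves (2). Since some slope is undetected, it also proves (1).
\end{proof}

\section{Valuations}\label{sec:val}

This section is needed only over $\Z$. By a $p$-adic valuation we mean a valuation $\nu\co\Qb\to\Q\cup\{\infty\}$ with $\nu(p)=1$, where $p$ is prime. An algebraic number lies in $\Zb$ exactly when every such valuation is non-negative on it.

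By the Nullstellensatz, a character with values in $\Qb$ comes from a representation over a number field. The Culler--Shalen construction then takes the following form; see \cite{CS}, \cite{SZ}, or \cite[Section 3]{CKT}.

\begin{thm}[Culler--Shalen]\label{thm:ANI}
Let $\chi\in\X(N)$ have values in $\Qb$, and let $\nu$ be a $p$-adic valuation which is negative on some value of $\chi$. If $\nu(\chi(\delta))\geq0$ for all peripheral $\delta$, then $N$ contains a closed essential surface. If not, any slope $\delta$ with $\nu(\chi(\delta))\geq0$ is a boundary slope.
\end{thm}

The next lemma is a version of the theorem of Cooper and Long that the corner coefficients of the A-polynomial are $\pm1$ \cite{CL2}. We include a direct proof. The use of $p$-adic valuations to control such coefficients is their idea.

\begin{lemma}\label{lem:peripheral}
Let $\alpha$ be a slope for which $I_\alpha$ is proper. If $\chi\in\X$ and $\chi(\alpha)\in\Zb$, then all peripheral values of $\chi$ lie in $\Zb$.
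\end{lemma}

\begin{proof}
Extend $\alpha$ to a basis $\alpha,\beta$ of $\pi_1\partial N$. On this abelian group, every character has the form $e+e^{-1}$ for a homomorphism $e\co\pi_1\partial N\to\C^\times$. Let $P$ be the polynomial of Lemma \ref{lem:P} for $f=I_\alpha$ and $g=I_\beta$. By Lemma \ref{lem:proper} and Proposition \ref{prop:finite}, $P\in\Qb[t,y]$. It is enough to show that $P\in\Zb[t,y]$. For then $\chi(\beta)\in\Zb$, so $e(\alpha)$ and $e(\beta)$ are units of $\Zb$, and the lemma follows.

Suppose instead that $\nu(a)<0$ for a coefficient $a$ of $c_i(t)=\sum a_jt^j$ and a $p$-adic valuation $\nu$. Put $\kappa=-\nu(a)/i>0$ and $z_n=p^{-1/n}$. The non-zero terms of $c_i(z_n)$ have valuations $\nu(a_j)-j/n$, and these are distinct once $n$ is large. For such $n$,
\[ \nu(c_i(z_n))\ =\ \min_j\bigl(\nu(a_j)-j/n\bigr)\ \leq\ -i\kappa. \]
Up to sign, $c_i(z_n)$ is the $i$th elementary symmetric function of the roots of $P(z_n,y)$. So some root has valuation at most $-\kappa$. This gives $\chi_n\in\X$ with
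\[ \chi_n(\alpha)=z_n \qquad\text{and}\qquad \nu(\chi_n(\beta))\leq-\kappa. \]
By Lemma \ref{lem:proper}, $\chi_n$ has values in $\Qb$.

Write $\chi_n=e_n+e_n^{-1}$ on $\pi_1\partial N$. The homomorphism $\phi=\nu\circ e_n\co\pi_1\partial N\to\Q$ satisfies
\[ |\phi(\delta)|\ =\ \max\{0,\,-\nu(\chi_n(\delta))\}. \]
Thus $|\phi(\alpha)|=1/n$ and $|\phi(\beta)|\geq\kappa$. The kernel of $\phi$ is therefore generated by a primitive element $\alpha^r\beta^s$ with $0<|s/r|\leq1/(n\kappa)$. By Theorem \ref{thm:ANI}, this element represents a boundary slope. Letting $n\to\infty$ gives infinitely many boundary slopes, contrary to Hatcher's theorem.
\end{proof}

\section{The trace ring over $\Z$}\label{sec:Z}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
By Proposition \ref{prop:finite}, $\rk^\Z_\X(\alpha)$ is finite exactly when $I_\alpha$ is proper and every $\chi\in\X$ with $\chi(\alpha)\in\Zb$ has all of its values in $\Zb$.

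Suppose $I_\alpha$ is proper. By Lemmas \ref{lem:proper} and \ref{lem:peripheral}, the characters in $\X$ with $\chi(\alpha)\in\Zb$ are precisely those with values in $\Qb$ and peripheral values in $\Zb$. So the second condition says that $\X$ does not ANI-detect a closed essential surface.

Hence $\rk^\Z_\X(\alpha)$ is finite if and only if $\X$ neither detects nor ANI-detects a closed essential surface, and $\X$ does not detect $\alpha$. Since some slope is undetected, both parts follow.
\end{proof}

\begin{cor}
The statement of Theorem \ref{thm:main} fails for $R=\Z$ precisely when $\X$ ANI-detects a closed essential surface but does not detect one. In particular, it holds for $R=\Z$ whenever $N$ is small, that is, contains no closed essential surface.
\end{cor}

\begin{proof}
Compare the statement with Theorem \ref{thm:Z}. By Theorem \ref{thm:ANI}, a small manifold has no ANI character whose peripheral values all lie in $\Zb$.
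\end{proof}

\section{A counterexample}\label{sec:example}

We glue two knot manifolds along an annulus. One side carries a fixed non-integral representation, and the other carries a curve of diagonal representations. Extending a representation by an abelian one in this way is familiar from connected sums of knots; compare \cite{CL1}. Throughout, $\omega=e^{2\pi i/3}$ and $D(s)=\mathrm{diag}(s,s^{-1})$.

\subsection{The figure-eight knot}
Let $N_1$ be the figure-eight knot exterior. Its group is
\[ \Gamma_1=\langle\mu,\beta\mid\mu w=w\beta\rangle,\qquad w=\beta\mu^{-1}\beta^{-1}\mu, \]
with meridian $\mu$ and longitude $\lambda=w\mu\beta^{-1}\mu^{-1}\beta$. We recall a classical calculation \cite{R,CCGLS}. The assignment
\begin{equation}\label{eq:riley}
\mu\mapsto\begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix},\qquad
\beta\mapsto\begin{pmatrix}m&0\\v&m^{-1}\end{pmatrix}
\end{equation}
defines a representation $\rho$ exactly when $v^2+(m^2+m^{-2}-3)(v-1)=0$, and then
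\begin{equation}\label{eq:A}
\operatorname{tr}\rho(\lambda)\ =\ m^4-m^2-2-m^{-2}+m^{-4}.
\end{equation}
Every irreducible representation of $\Gamma_1$ is conjugate to one of these.

\begin{lemma}\label{lem:sigma}
After replacing $\lambda$ by $\lambda^{-1}$ if necessary, the element $h=\mu^4\lambda$ has the following properties.
\begin{enumerate}
\item There is an irreducible $\sigma\co\Gamma_1\to\SL\Qb$ with $\sigma(h)=D(\omega)$ and $\sigma(\mu)=D(M)$, where $M+M^{-1}\notin\Zb$.
\item Only finitely many characters of $\Gamma_1$ take the value $-1$ on $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:A} equals $\omega m^{-4}+\omega^{-1}m^4$ exactly when
\begin{equation}\label{eq:M}
(1-\omega^{-1})m^8-m^6-2m^4-m^2+(1-\omega)\ =\ 0.
\end{equation}
This is a quartic in $m^2$ whose roots sum to $1/(1-\omega^{-1})$, a number of norm $1/3$. So \eqref{eq:M} has a solution $M\notin\Zb$. Then $M+M^{-1}\notin\Zb$, because $M$ is a root of $y^2-(M+M^{-1})y+1$.

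Take a representation \eqref{eq:riley} with $m=M$. Since $M\neq\pm1$, it is conjugate over $\Qb$ to a representation $\sigma$ with $\sigma(\mu)=D(M)$ and $\sigma(\lambda)=D(L)$ for some $L$. By \eqref{eq:A} and \eqref{eq:M}, $L=(\omega M^{-4})^{\pm1}$. Orient $\lambda$ so that the exponent is $+1$. Then $\sigma(h)=D(\omega)$.

A reducible character is the character of a diagonal representation, and such a representation kills $\lambda$. If the character is $-1$ on $h$, then an eigenvalue $m$ of the image of $\mu$ satisfies $m^4=\omega^{\pm1}$. So there are only finitely many such reducible characters. Since $M$ is not a root of unity, $\sigma$ is irreducible.

Finally, suppose that a representation \eqref{eq:riley} has trace $-1$ on $h$. The image of $\lambda$ commutes with that of $\mu$, so it is upper triangular, and its upper left entry must be $\omega^{\pm1}m^{-4}$. By \eqref{eq:A}, either $m$ or $m^{-1}$ solves \eqref{eq:M}. This leaves finitely many pairs $(m,v)$.
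\end{proof}

\subsection{The manifold and the curve}
Let $N_2$ be the Seifert fibred space over the disc with two exceptional fibres, of types $(3,1)$ and $(3,-1)$. It is a knot manifold with group
\[ \Gamma_2=\langle\xi,\eta\mid\xi^3=\eta^3\rangle. \]
The element $\xi\eta^{-1}$ and the regular fibre $\xi^3$ form a peripheral basis.

Choose annuli in $\partial N_1$ and $\partial N_2$ with cores $h$ and $\xi\eta^{-1}$, and form $N$ by identifying them so that the oriented cores agree. Then $N$ is orientable, and its boundary is the torus made from the two complementary annuli. It is irreducible, being a union of irreducible manifolds along an incompressible annulus. Its group
\[ \Gamma\ =\ \Gamma_1*_{h=\xi\eta^{-1}}\Gamma_2 \]
is non-abelian, so $N$ is not a solid torus and $\partial N$ is incompressible. Thus $N$ is a knot manifold.

The loops $\mu$ and $\xi^3$ each cross the gluing annulus once. Joining the arcs of these loops that lie outside the annulus gives a loop in $\partial N$ which crosses $h$ once. So, for a suitable base point, $\pi_1\partial N$ has a basis
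\[ h,\qquad \alpha=\mu\xi^{3\epsilon}, \]
where $\epsilon=\pm1$ depends on the gluing.

For $s\in\C^\times$, define a representation $\rho_s$ of $\Gamma$ by
\[ \rho_s|_{\Gamma_1}=\sigma,\qquad\rho_s(\xi)=D(s),\qquad\rho_s(\eta)=D(s\omega^{-1}). \]
This respects both $\xi^3=\eta^3$ and $h=\xi\eta^{-1}$, and it gives $\rho_s(\alpha)=D(Ms^{3\epsilon})$. Let $\chi_s$ be the character of $\rho_s$. The Zariski closure $\X$ of $\{\chi_s\mid s\in\C^\times\}$ is an irreducible curve.

\begin{lemma}\label{lem:component}
$\X$ is an irreducible component of $\X(N)$.
\end{lemma}

\begin{proof}
It suffices to find a non-empty Zariski open subset of $\X(N)$ contained in $\X$. Let $U\subseteq\X(N)$ be the open set on which $\chi(\xi^3)\neq\pm2$ and $\chi(h)\neq2$. Suppose that the character $\chi$ of $\rho$ lies in $U$. Both $\rho(\xi)$ and $\rho(\eta)$ commute with $\rho(\xi^3)$, which has distinct eigenvalues, so they commute with each other. Hence $\rho(h)^3=\rho(\xi)^3\rho(\eta)^{-3}=1$, and so $\chi(h)=-1$.

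By Lemma \ref{lem:sigma}(2), restriction to $\Gamma_1$ takes only finitely many values on $U$. The set $U'\subseteq U$ on which the restriction is the character of $\sigma$ is therefore open. It contains $\chi_s$ whenever $s^6\neq1$.

Now suppose $\chi\in U'$. Since $\sigma$ is irreducible, we may conjugate $\rho$ so that $\rho|_{\Gamma_1}=\sigma$ \cite[Proposition 1.5.2]{CS}. Then $\rho(\xi)$ and $\rho(\eta)$ commute with $\rho(\xi\eta^{-1})=D(\omega)$, so they are diagonal. Thus $\rho=\rho_s$ for some $s$, and $U'\subseteq\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $N$, $\X$, and $\alpha$ as above. The map $s\mapsto\chi_s$ embeds $\C[\X]$ in $\C[s,s^{-1}]$. Both $Ms^{3\epsilon}$ and its inverse are roots of $y^2-I_\alpha y+1$, so $s$ and $s^{-1}$ are integral over $\C[I_\alpha]$. Hence $\C[s,s^{-1}]$ is a finitely generated module over the Noetherian ring $\C[I_\alpha]$, and so is $\C[\X]$. Thus $\rk^\C_\X(\alpha)<\infty$. By Theorem \ref{thm:main}, $\X$ detects no closed essential surface.

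Now choose $s$ with $Ms^{3\epsilon}=1$. Then $\rho_s(\pi_1\partial N)$ is generated by $D(\omega)$, so $\chi_s(\delta)\in\{2,-1\}$ for every slope $\delta$. If $\rk^\Z_\X(\delta)$ were finite, then $I_\mu$ would satisfy a monic equation over $\Z[I_\delta]$. Evaluating at $\chi_s$ would give $M+M^{-1}\in\Zb$, contrary to Lemma \ref{lem:sigma}(1).
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The theorem as stated in \cite{C} implies that $\rk^\C_\X$ and $\rk^\Z_\X$ are finite on the same slopes. The example contradicts this directly, so it does not depend on any convention about the word ``detects''.

\item The last character in the proof ANI-detects a closed essential surface. So the example also refutes \cite[Proposition 5.2]{C} (Proposition 5.3 in the arXiv version), which says that $\X$ must then detect a closed essential surface, and on which the original proof over $\Z$ depends. The argument in the arXiv version clears denominators in an integral relation over $\Q[I_\alpha]$, producing a leading coefficient $c\in\Z\setminus\{0\}$. It then applies a lemma that requires $\nu(c)=0$. That hypothesis fails when $\nu$ lies over a prime dividing $c$.

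\item Theorem 1 of \cite{CKT} uses only the cases $\C$ and $\Q$, and is unaffected. The statements there about ANI representations, including Corollary 2, are deduced from the proposition just discussed. We do not claim that they are false, but that step needs another argument.

\item Our manifold contains an essential torus. We do not know whether the original statement over $\Z$ holds when $N$ is hyperbolic and $\X$ contains a discrete faithful character.
\end{enumerate}
\end{remarks}

\end{document}
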